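\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\begin{center}
{\Large\bf Bekenstein Bound, Field Energy and Rotation\\[2mm]
for Charged Objects in Arbitrary Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\centerline{\bf Abstract}
\vspace{3mm}

We show that in an interacting abelian gauge theory the relative entropy
between a state and the vacuum in a half space is at least $2\pi$ times the
boost energy of the mean electric field. For scalar matter the magnetic energy
can be added. The inequality is proved on every finite lattice for scalars and
paired fermions, and is derived from the Euclidean path integral for general
matter. For an object surrounded by electrovacuum in $D\ge4$ dimensions it
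gives $S\le 2\pi R(E-U)$, where $S$ is the vacuum-subtracted entropy and $U$ is
the whole field energy, inside as well as outside. This strengthens the bound of
Cai, Myung and Ohta, makes no use of the generalized second law, and has
optimal coefficients. For scalar matter, or a purely electric exterior, we also
obtain a bound for rotating charged objects in every dimension. In four
dimensions we derive the bound conjectured by Bekenstein and Mayo, together with
a strict improvement of it.

\section{Introduction}

In Ref.~\cite{CMO}, Cai, Myung and Ohta extended the Bekenstein bound
$S\le2\pi RE$ \cite{Beke} to charged objects in $D=n+2\ge4$ dimensions. For an
object of energy $E$ and charge $Q$ inside a sphere of radius $R$, their result
is
\begin{equation}
\label{cmo}
S\le 2\pi R\,(E-E_q),\qquad E_q(R)=\frac{Q^2}{2(n-1)\Omega_nR^{n-1}} .
\end{equation}
Here $\Omega_n$ is the volume of the unit $n$-sphere, and $E_q$ is the energy of
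the Coulomb field outside the object.\footnote{We use rationalized units, in
which $Q$ is the total electric flux. The convention of Ref.~\cite{CMO} is
recovered by $Q^2\to4\pi GQ^2$.} For $D=4$ this is the bound of
Refs.~\cite{Zas,BM,Hod2,Linet}. Combining it with Hod's bound for angular
momentum $J$ \cite{Hod1}, Bekenstein and Mayo \cite{BM} conjectured that in four
dimensions
\begin{equation}
\label{bm}
S\le 2\pi\sqrt{R^2E^2-J^2}-2\pi RE_q .
\end{equation}
A black hole thought experiment in support of (\ref{bm}) was given in
Ref.~\cite{Qiu}.

These bounds rest on the generalized second law, whose use for this purpose has
been disputed \cite{UW}. The argument for (\ref{cmo}) has a further step. It
starts from Bousso's D-bound \cite{Bous}, and at the end replaces the radius of
the cosmological horizon by that of the object. Gour \cite{Gour} later proposed
that the entire Coulomb and rotational energy may be subtracted from $E$. His
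argument assumes the neutral bound, and also assumes that the entropy depends on
$Q$ and $J$ only through the internal energy.

The neutral bound is on firmer ground. Following Marolf, Minic and Ross
\cite{MMR}, Casini \cite{Casini} defined the entropy of a state in a half space
$W$ by
\begin{equation}
\label{SW}
S_W=-\Tr\rho\ln\rho+\Tr\sigma\ln\sigma ,
\end{equation}
where $\rho$ and $\sigma$ are the density matrices of the state and of the
vacuum in $W$. By the Bisognano-Wichmann theorem \cite{BW,UWe},
\begin{equation}
\label{bw}
\sigma=\frac{e^{-K}}{Z},\qquad K=\int_W N\,\hat T_{00},\qquad N=2\pi x,
\end{equation}
with $x$ the distance from the boundary of $W$. Put
$\Delta K=\Tr(\rho-\sigma)K$. The Bekenstein bound then takes the form
\begin{equation}
\label{casini}
S(\rho|\sigma)=\Delta K-S_W\ge0 ,
\end{equation}
which is the positivity of relative entropy.

This argument does not give (\ref{cmo}). The Coulomb field makes a positive
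contribution to $\Delta K$, and in $D=4$ that contribution diverges
logarithmically at large distances. The recent theorems of Longo and
collaborators \cite{Longo,HL,HLM} bound a different quantity, the relative
entropy itself, from above. They have no Coulomb term either: the charges
treated in Ref.~\cite{HL} produce no field outside the object.

In this paper we replace the zero in (\ref{casini}) by the boost energy of the
mean field,
\begin{equation}
\label{main}
S(\rho|\sigma)\ge\frac12\int_W N\left(\langle\cE\rangle^2
+\langle\cB\rangle^2\right),
\end{equation}
where the full magnetic term is claimed only for scalar matter. This is done in
Sec.~2, for arbitrary states and to all orders in the coupling. In Sec.~3 we
deduce a bound stronger than (\ref{cmo}), show that its coefficients are
optimal, and improve the charged D-bound. This establishes the electrostatic
part of Gour's proposal without his assumptions. Rotation is included in Sec.~4,
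where (\ref{bm}) is derived and sharpened. Sec.~5 summarizes the results and
their hypotheses.

Our method is a form of the Gaussian domination of Fr\"ohlich, Simon and Spencer
\cite{FSS}. It is obtained here from diamagnetic inequalities \cite{Simon,BFS}
and from the positivity of the Euclidean measure, in the manner of Vafa and
Witten \cite{VW}. We consider weakly gravitating objects only. For the area of
charged horizons in higher dimensions, see the Penrose inequality reported in
Ref.~\cite{Penrose}.

\section{Relative entropy and the mean field}

We begin with a regularized theory in which all traces exist. Take a finite
lattice with vertices $s$, oriented links $\ell$ and plaquettes $p$. The links
that leave the region end on one extra vertex. It carries no matter and Gauss's
law is not imposed there, so that flux can escape.

The gauge field is a real number $A_\ell$ on each link. The magnetic flux is
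$\cB_p=(dA)_p$, and the electric flux is, up to a sign convention,
$\cE_\ell=-i\partial/\partial A_\ell$. Let $e$ be the unit of charge. We identify
$A$ with $A+2\pi k/e$ for every integer link field $k$ with $dk=0$, since this
changes neither $\cB_p$ nor $e^{ieA_\ell}$. The configuration space is then a
torus times a vector space, and $\cB$ determines the vector space component.

The lattice version of (\ref{bw}) is
\begin{align}
\label{K}
K&=\frac12\sum_\ell w_\ell\cE_\ell^2+\frac12\sum_pw_p\cB_p^2+K_m,\\
\label{Km}
K_m&=\sum_s\left(w_s|\pi_s|^2+V_s\right)
+\sum_{\ell=(s,s')}\kappa_\ell\left|\phi_{s'}-e^{iqeA_\ell}\phi_s\right|^2
+\psi^\dagger h\psi+\chi^\dagger h^*\chi .
\end{align}
The weights $w$ and $\kappa$ are arbitrary positive numbers. They contain the
lattice spacing, the spatial metric and the function $N$.

A sum is understood over any number of complex scalars with integer charges $q$,
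and of real neutral scalars. The potential $V_s$ is a polynomial in the neutral
fields and the squared moduli of the complex fields, and it grows at least
quadratically. Fermions are optional. If present, they come in pairs $\psi,\chi$
of opposite charge, with complex conjugate one-particle Hamiltonians. The matrix
$h(A,\phi)$ is Hermitian, continuous, gauge covariant, bounded in $A$ and at most
linear in $\phi$. Two degenerate Dirac flavours in four dimensions can be
written in this form.

Physical states are selected by the projector $P=\int d\theta\,{\cal G}(\theta)$,
the average over the compact group of gauge transformations. The potential
energy confines every noncompact direction, so $Z=\Tr Pe^{-K}$ is finite. We set
$\sigma=Pe^{-K}/Z$.

For arbitrary real numbers $f_\ell$ and $b_p$, define
\begin{equation}
\label{Kfb}
K_{f,b}=\frac12\sum_\ell w_\ell(\cE_\ell-f_\ell)^2
+\frac12\sum_pw_p(\cB_p-b_p)^2+K_m,\qquad Z_{f,b}=\Tr Pe^{-K_{f,b}} .
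\end{equation}
The divergence of $f$ need not vanish. The shift therefore introduces external
charges, and in general it cannot be undone by a unitary transformation of the
physical Hilbert space. We now show that nevertheless
\begin{equation}
\label{dom}
Z_{f,0}\le Z,\qquad\mbox{and, without fermions,}\qquad Z_{f,b}\le Z_{f,0}.
\end{equation}

Consider first the electric shift. On the real line, the kernel of
$e^{-\tau w(\cE-f)^2/2}$ is
\begin{equation}
e^{if(A-A')}\,(2\pi\tau w)^{-1/2}\,e^{-(A-A')^2/2\tau w},
\end{equation}
and on our configuration space one sums over the images of $A'$. Thus $f$ enters
only through a phase. The Feynman-Kac formula gives
\begin{equation}
\label{FK}
Z_{f,0}=\int d\theta\int d\mu_\theta(A,\phi)\;
e^{-\int_0^1{\cal V}d\tau}\;{\cal D}\;
e^{i\sum_\ell f_\ell[A_\ell(1)-A_\ell(0)]} .
\end{equation}
Here ${\cal V}$ is the bosonic potential energy in (\ref{K}). The measure
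$d\mu_\theta$ is the positive Wiener measure on real paths that close up to the
gauge transformation $\theta$ and the identification of $A$. The factor
${\cal D}$ is the trace over the fermionic Fock space. Let ${\cal M}$ be the
time-ordered exponential of $-\int_0^1h\,d\tau$, and let $g_\theta$ be the gauge
transformation of $\psi$. Then
\begin{equation}
{\cal D}=\det(1+g_\theta{\cal M})\det(1+g_\theta^*{\cal M}^*)
=|\det(1+g_\theta{\cal M})|^2\ge0 .
\end{equation}
The modulus of the integrand in (\ref{FK}) is therefore the integrand for $f=0$.
This proves the first inequality in (\ref{dom}).

For the magnetic shift we Fourier transform in $A$ and in the phases of the
complex scalars. Wave functions $\Psi$ then depend on the fluxes $\cE_\ell$, the
integer charges at the vertices, the moduli $r_s=|\phi_s|$ and the neutral
fields. In this representation $P$ is multiplication by $1$ or $0$, according to
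whether Gauss's law holds.

Write $K_{f,b}=K'_f+K''_b$, where $K'_f$ consists of the electric term and the
first sum in (\ref{Km}). The operator $K'_f$ is diagonal in the fluxes and
charges, and is a Schr\"odinger operator with a real potential in the other
variables. Hence $e^{-\tau K'_f}$ preserves positivity.

The terms of $K''_b$ commute with each other. A neutral gradient term is
multiplication by a real function. A complex one has the form
$\kappa[r_s^2+r_{s'}^2-r_sr_{s'}({\cal T}+{\cal T}^\dagger)]$, where ${\cal T}$
translates the fluxes and charges. Its contribution to $e^{-\tau K''_b}$ is a
series of translations with nonnegative coefficients. For a plaquette we have
\begin{equation}
e^{-\tau w(\cB-b)^2/2}=\int\frac{dy}{\sqrt{2\pi\tau w}}\;
e^{-y^2/2\tau w}\,e^{-iyb}\,e^{iy\cB},
\end{equation}
and $e^{iy\cB}$ is a translation of the fluxes. So $b$, too, enters only through
a phase, and $|e^{-\tau K''_b}\Psi|\le e^{-\tau K''_0}|\Psi|$ pointwise. The
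Trotter product formula then gives
\begin{equation}
\left|Pe^{-K_{f,b}/2}\Psi\right|\le Pe^{-K_{f,0}/2}|\Psi| .
\end{equation}
The kernel of the operator on the left is thus bounded in modulus by that of the
operator on the right. Since $Z_{f,b}$ is the squared Hilbert-Schmidt norm of
$Pe^{-K_{f,b}/2}$, the second inequality in (\ref{dom}) follows.

Now let $\rho$ be any physical state with finite $\langle K\rangle$. Its relative
entropy with respect to $Pe^{-K_{f,b}}/Z_{f,b}$ is nonnegative. Together with
(\ref{dom}), this gives
\begin{equation}
\label{gibbs}
-\Tr\rho\ln\rho\le\langle K_{f,b}\rangle+\ln Z_{f,b}
\le\langle K_{f,b}\rangle+\ln Z .
\end{equation}
We subtract $-\Tr\sigma\ln\sigma=\Tr\sigma K+\ln Z$ and expand the squares in
(\ref{Kfb}):
\begin{equation}
S_W\le\Delta K
-\sum_\ell w_\ell\left(f_\ell\langle\cE_\ell\rangle-\tfrac12f_\ell^2\right)
-\sum_pw_p\left(b_p\langle\cB_p\rangle-\tfrac12b_p^2\right).
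\end{equation}
Choosing $f=\langle\cE\rangle$ and $b=\langle\cB\rangle$, we arrive at
\begin{equation}
\label{lattice}
S(\rho|\sigma)\ge\frac12\sum_\ell w_\ell\langle\cE_\ell\rangle^2
+\frac12\sum_pw_p\langle\cB_p\rangle^2 .
\end{equation}
If there are fermions we take $b=0$, and the last sum is absent. This is
(\ref{main}). It holds with the same coefficient for every lattice, every
coupling and every number of species.

As a check, $\rho=\sigma$ shows that the mean electric field of $\sigma$
vanishes. Next, let $f$ be a lattice curl, so that $e^{if\cdot A}$ is a gauge
invariant unitary operator. The state
$\rho=e^{if\cdot A}\sigma e^{-if\cdot A}$ has $S_W=0$, $\langle\cE\rangle=f$ and
$\Delta K=\frac12\sum w_\ell f_\ell^2$. Hence (\ref{lattice}) is saturated, even
in the interacting theory.

For a half space in flat spacetime, the restriction on the matter can be lifted.
The argument uses the continuum path integral, and has the same standing as the
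derivation of (\ref{bw}) for interacting fields in Ref.~\cite{UWe}. Consider any
unitary, Lorentz invariant theory of minimally coupled matter with a stable
vacuum. Let $W$ be $x_1>0$, so that the $x_2$ axis lies along its boundary. Take
$f$ and $b$ smooth and compactly supported in $W$, and let $b$ shift only the
magnetic components $F_{2i}$.

The operator $e^{-K}$ is a rotation by $2\pi$ of the polar angle $\vartheta$ in
the Euclidean $(x_0,x_1)$ plane. So $Z$ is the path integral over flat Euclidean
space. As in (\ref{FK}), the electric shift inserts a phase, whose exponent is
\begin{equation}
i\int d\vartheta\,d^{n+1}x\;f_i\,(\partial_\vartheta A_i-\partial_iA_\vartheta)
=i\int d^{n+1}x\;(\nabla\cdot f)\oint A_\vartheta\,d\vartheta .
\end{equation}
This is the coupling to a real conserved current $j_\mu$ that runs along the
$\vartheta$ circles. In particular $j_2=0$. The action for $Z_{f,b}$ is therefore
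\begin{equation}
\int d^Dx\Big[\frac12\sum_{\mu\ne2}(F_{2\mu}-b_{2\mu})^2
+\frac14\sum_{\mu,\nu\ne2}F_{\mu\nu}^2+{\cal L}_m
+i\sum_{\mu\ne2}j_\mu A_\mu\Big].
\end{equation}

We now slice the same integral with $x_2$ as Euclidean time. Because $j_2=0$,
Gauss's law is unchanged. The generator of the evolution is $H+iY(x_2)$, where
$H\ge0$ is the ordinary Hamiltonian, $H|0\rangle=0$, and
\begin{equation}
Y=\int\sum_{\mu\ne2}\left(b_{2\mu}\Pi_\mu+j_\mu A_\mu\right).
\end{equation}
Here $\Pi_\mu$ is conjugate to $A_\mu$, so $Y$ is Hermitian and gauge invariant.
The evolution cannot increase the norm of a state, because
$\partial_2\|\Psi\|^2=-2\langle\Psi|H|\Psi\rangle\le0$. It follows that
\begin{equation}
\frac{Z_{f,b}}{Z}
=\langle0|\,{\rm T}\exp\Big[-\int dx_2\,(H+iY)\Big]|0\rangle\le1 ,
\end{equation}
and the steps from (\ref{gibbs}) onward apply as before. Mean fields of
noncompact support are reached by enlarging the supports of $f$ and $b$. No
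positivity of the measure has been used.

From now on we use continuum notation. The symbol $T_{\mu\nu}$ denotes the
vacuum-subtracted expectation value of the stress tensor, and $\cE$, $\cB$,
$F_{ij}$ denote mean fields. Our result is
\begin{equation}
\label{local}
S_W\le\int_WN\,(T_{00}-u),
\end{equation}
where $u$ is any function with
\begin{equation}
\label{u}
0\le u\le\begin{cases}
\frac12\left(\cE^2+\sum_{i<j}F_{ij}^2\right)&\mbox{for scalar matter},\\[1mm]
\frac12\left(\cE^2+\sum_iF_{2i}^2\right)&\mbox{for general matter}.
\end{cases}
\end{equation}
In the second line, $x_2$ is any direction along the boundary of the half space.

\section{Entropy bound for charged objects in arbitrary dimensions}

Let an object lie in the slab $|x_1|\le R$ at $t=0$. It need not be static or
symmetric. We take $u=\frac12\cE^2$, or $u=\frac12(\cE^2+\cB^2)$ for scalar
matter, and define
\begin{equation}
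E=\int T_{00}\,d^{n+1}x,\qquad U=\int u\,d^{n+1}x ,
\end{equation}
with both integrals over all of space.

The half spaces $x_1>-R$ and $x_1<R$ both contain the object. We take as its
entropy $S$ the average of their two entropies (\ref{SW}); the smaller of the two
obeys the same bounds. For an ordinary macroscopic body, each represents the
usual thermodynamic entropy \cite{MMR,Casini}. Opposite half spaces were combined
in this way in Refs.~\cite{BC,HL}, and the width of the object was used as its
size in Ref.~\cite{Bous2}.

The two functions $N$ add up to $4\pi R$ inside the slab, and to
$2\pi(R+|x_1|)$ outside it. Averaging (\ref{local}), we find for any state
\begin{equation}
\label{exact}
S\le2\pi R\,(E-U)+\pi\int_{|x_1|>R}(|x_1|-R)\,(T_{00}-u)\,d^{n+1}x .
\end{equation}
Suppose now that the object is surrounded by electrovacuum, in the sense that
$T_{00}=u$ and $\nabla\cdot\cE=0$ outside it. The last term vanishes, and we
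obtain the bound
\begin{equation}
\label{bound}
S\le2\pi R\,(E-U)
\end{equation}
in every dimension $D\ge4$.

To compare with (\ref{cmo}), let $\varphi$ be harmonic outside the object, equal
to one on it and zero at infinity. The capacitance of its shape is
$C=\int(\nabla\varphi)^2$, and Gauss's law gives
$Q=-\int\cE\cdot\nabla\varphi$. By the Schwarz inequality the exterior field
energy is at least $Q^2/2C$. With $U_{\rm in}$ the field energy inside the
object, we get
\begin{equation}
\label{cap}
S\le2\pi R\left(E-\frac{Q^2}{2C}-U_{\rm in}\right).
\end{equation}
For a ball $C=(n-1)\Omega_nR^{n-1}$, so that $Q^2/2C=E_q$. Thus (\ref{bound})
implies (\ref{cmo}). It is strictly stronger unless the electric field vanishes
throughout the ball and is exactly Coulomb outside. For example, a uniformly
charged ball has $U=\frac{2(n+1)}{n+3}E_q$. A charge confined within a radius
$r_0<R$ has $U\ge(R/r_0)^{n-1}E_q$. For a capacitor with zero net charge,
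(\ref{cmo}) gives no improvement on the neutral bound, whereas (\ref{bound})
subtracts all of the stored energy.

We next show that the electrovacuum condition can hold exactly in the interacting
theory, and that (\ref{bound}) is optimal. Work on a fixed cubic lattice, with a
massive scalar of unit charge and no self-coupling. Distribute charges, in
integer multiples of $e$, over the vertices of the ball, and let $f$ be their
lattice Coulomb field.

At each vertex the scalar is a pair of oscillators with occupation numbers
$n_\pm$. Let $X$ be the unitary operator that shifts $n_+-n_-$ by the assigned
integer at fixed $\min(n_+,n_-)$. Then $Xe^{if\cdot A}$ is gauge invariant; this
is Dirac's dressing \cite{Dirac}. It is a product over links and vertices, so it
acts unitarily in each half space and produces no entropy. Applied to the vacuum,
it gives $\cE=f$, and outside the ball it gives $T_{00}=\frac12f^2$ exactly. The
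matter energy in the ball is bounded by a constant times the number of quanta
plus one. It therefore grows at most as $|Q|$, while $U$ grows as $Q^2$.

Entropy is supplied by ${\cal N}$ free neutral scalars, as in
Refs.~\cite{MMR,Casini}. Choose one of them at random and displace it by a
spherically symmetric classical profile of energy $E_0$, supported in the ball.
For one species let $\sigma_1$ and $\rho_1$ be the original and displaced
states. These are Gaussian states with the same covariance, so
$c=\Tr\rho_1^2\sigma_1^{-1}$ is finite. In $\Tr\rho^2\sigma^{-1}$ for the mixture
of neutral fields, each cross term between different species equals one. The
standard bound of relative entropy by the R\'enyi divergence of order two then
gives
\begin{equation}
0\le2\pi RE_0-S_W\le\ln\Tr\rho^2\sigma^{-1}
=\ln\left(1+\frac{c-1}{\cal N}\right).
\end{equation}
So $S\to2\pi RE_0$ as ${\cal N}\to\infty$, while $E=E_0+U+O(|Q|)$. Taking next
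$Q\to\infty$ with $E_0\propto Q^2$, we find
\begin{equation}
\frac{S}{2\pi R\,(E-U)}\to1
\end{equation}
at any prescribed limiting value of $U/E$ between zero and one. Hence neither the
factor $2\pi$ nor the coefficient of $U$ can be improved in a bound that holds
for all these theories and states.

Some care is needed with vacuum polarization. The field in (\ref{local}) is the
canonical field of the regularized theory, so the energy of the polarized vacuum
counts as matter. The states just constructed are not stationary. Around a
stationary charge, $T_{00}-u$ has a tail of relative size $1-Z_3$, where $Z_3$ is
the photon wave function renormalization and $1-Z_3=O(e^2)$ at fixed cutoff.
Equation (\ref{exact}) includes this tail; in $D=4$ its contribution depends
logarithmically on the infrared cutoff. Applying (\ref{bound}) to a stationary
object means neglecting it. The same approximation is made in
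Refs.~\cite{CMO,BM,Hod2,Linet,Gour}, where the exterior field is classical.

Finally we return to the de Sitter setting of Ref.~\cite{CMO}. The proof of
(\ref{lattice}) allows arbitrary weights, so for the matter (\ref{Km}) it applies
to the static patch of radius $l$. There the vacuum has the form (\ref{bw}) with
$N=2\pi l\sqrt{1-r^2/l^2}$ \cite{GH}, and $N$ times the volume element is
$2\pi l\,r^ndr\,d\Omega_n$.

Consider a spherically symmetric object of radius $R<l$ at the origin. To first
order in $G$, the Hamiltonian constraint relates its energy density to the mass
parameter $M$ of the exterior Reissner-Nordstr\"om-de Sitter metric:
\begin{equation}
\Omega_n\int_0^rT_{00}\,r'^{\,n}dr'=M-E_q(r),\qquad r\ge R .
\end{equation}
Positivity of relative entropy thus gives $S\le2\pi l\,[M-E_q(l)]$. To this order
that is the charged D-bound found in Ref.~\cite{CMO}. Our inequality subtracts a
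further $2\pi l\,[U_{\rm in}+E_q(R)-E_q(l)]$, where now
$U_{\rm in}=\frac12\Omega_n\int_0^R\cE^2r^ndr$. The result is
\begin{equation}
\label{dS}
S\le2\pi l\,\left[M-E_q(R)-U_{\rm in}\right].
\end{equation}
The Coulomb term is now evaluated at the surface of the object, which makes it
larger by the factor $(l/R)^{n-1}$.

\section{Rotating objects and the Bekenstein-Mayo bound}

In this section the object is stationary and lies in the ball $r\le R$ of flat
space. Its stress tensor is conserved and independent of time. Outside the ball
we assume electrovacuum: $T^{\mu\nu}$ is the Maxwell tensor of the mean field,
which solves the source-free equations, has no magnetic charge, and falls off at
least as fast as a Coulomb field.

We also assume one of two things. Either the matter is scalar, and the exterior
field is then arbitrary, or the matter is general and the exterior field is
purely electric. In the second case an observer moving along $x_2$ sees only the
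magnetic components $F_{2i}$. In both cases, therefore, (\ref{u}) lets an observer
moving parallel to the boundary of $W$ subtract the entire exterior energy
density. We take $u=0$ inside the object.

Consider an observer with velocity $v$ along $x_2$, and the half space $x_1>-R$
of the slice $t=vx_2$. With $\gamma=(1-v^2)^{-1/2}$, the energy density in this
frame is $\gamma^2(T^{00}-2vT^{02}+v^2T^{22})$, and the volume element is
$d^{n+1}x/\gamma$. Then (\ref{local}) reads
\begin{equation}
S_W\le2\pi\gamma\int_{r<R}(R+x_1)\left(T^{00}-2vT^{02}+v^2T^{22}\right).
\end{equation}
Rotating this half space by multiples of $\pi/2$ in the $(x_1,x_2)$ plane gives
four half spaces, each containing the object. Let $S$ now denote the average of
their entropies. The terms $x_1T^{00}$, $RT^{02}$ and $x_1T^{22}$ cancel between
opposite half spaces, and we are left with
\begin{equation}
\label{four}
S\le2\pi\gamma\left[R\int_{r<R}\Big(T^{00}+\frac{v^2}{2}(T^{11}+T^{22})\Big)
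-vJ_{\rm in}\right].
\end{equation}
Here $J_{\rm in}=\int_{r<R}(x_1T^{02}-x_2T^{01})$ is the angular momentum
contained in the ball.

The stresses in the object can be eliminated. Stationarity gives
$T^{ij}=\partial_k(x^iT^{kj})$. Since $T^{kj}=O(r^{-2n})$ and $n\ge2$, the
integral of $T^{ij}$ over all space vanishes. Hence
\begin{equation}
\label{master}
S\le2\pi\gamma\left[R\,(E-U_{\rm out}-v^2\Theta)-vJ_{\rm in}\right],
\end{equation}
where the Maxwell tensor gives
\begin{align}
U_{\rm out}&=\int_{r>R}T^{00}
=\frac12\int_{r>R}\Big(\cE^2+\sum_{i<j}F_{ij}^2\Big),\\
\Theta&=\frac12\int_{r>R}(T^{11}+T^{22})
=\frac12\int_{r>R}\Big(\sum_{j\ge3}\cE_j^2+F_{12}^2
-\sum_{3\le i<j}F_{ij}^2\Big).
\end{align}

Because $v^2<1$, every magnetic component appears in $U_{\rm out}+v^2\Theta$ with
a positive coefficient. This combination is thus at least
$\frac12\int_{r>R}\cE^2\ge E_q$, and
\begin{equation}
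\label{vbound}
S\le2\pi\gamma\,\left[R\,(E-E_q)-vJ_{\rm in}\right].
\end{equation}
If $|J_{\rm in}|\ge R(E-E_q)$, the infimum of the right side over $v$ is not
positive. Otherwise the minimum is at $v=J_{\rm in}/[R(E-E_q)]$, and we obtain
\begin{equation}
\label{rot}
S\le2\pi\sqrt{R^2(E-E_q)^2-J_{\rm in}^2}
\end{equation}
in every dimension $D\ge4$, for any plane of rotation.

For $J_{\rm in}=0$ this is (\ref{cmo}), and with no exterior field it is Hod's
bound \cite{Hod1}. If the exterior field carries no angular momentum, then
$J_{\rm in}=J$. In that case (\ref{rot}) is strictly stronger than (\ref{bm})
whenever $QJ\ne0$, because the function $\sqrt{y^2-J^2}$ has slope greater than
one.

A rotating charged body will usually have a magnetic moment. Its exterior field
then carries angular momentum $J_{\rm out}$, and (\ref{bm}) refers to the total
$J=J_{\rm in}+J_{\rm out}$. To treat this case we set $D=4$. Outside the ball we
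write $\cE=-\nabla\alpha$ and $\cB=-\nabla\beta$, and expand in multipoles,
\begin{equation}
\alpha=\sum_{k\ge0}\alpha_k,\qquad\beta=\sum_{k\ge1}\beta_k,\qquad\beta_0=0 .
\end{equation}
Each term of order $k$ is $r^{-k-1}$ times a spherical harmonic of degree $k$. No
axial symmetry is assumed.

Let $(\,\cdot\,,\cdot\,)$ and $\|\cdot\|$ be the $L^2$ product and norm on $r>R$.
Multipoles of different order are orthogonal. A Cartesian derivative raises the
order by one, and $x\cdot\nabla$ preserves it. Using
$x\times(\cE\times\cB)=\cE\,(x\cdot\cB)-\cB\,(x\cdot\cE)$, we find
\begin{align}
U_{\rm out}&=E_q+\frac12\sum_{k\ge1}
\left(\|\nabla\alpha_k\|^2+\|\nabla\beta_k\|^2\right),\\
\Theta&=\frac12\sum_{k\ge0}
\left(\|\partial_3\alpha_k\|^2+\|\partial_3\beta_k\|^2\right),\\
J_{\rm out}&=\sum_{k\ge0}\left[(\partial_3\alpha_k,\,x\cdot\nabla\beta_{k+1})
-(\partial_3\beta_k,\,x\cdot\nabla\alpha_{k+1})\right].
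\end{align}
For a normalized spherical harmonic of degree $k\ge1$, the radial integrals give
$\|\beta_k\|^2=R^{1-2k}/(2k-1)$ and $\|\nabla\beta_k\|^2=(k+1)R^{-1-2k}$. Since
$x\cdot\nabla\beta_k=-(k+1)\beta_k$, it follows that
\begin{equation}
\|x\cdot\nabla\beta_{k+1}\|^2=R^2\,\frac{k+2}{2k+1}\,\|\nabla\beta_{k+1}\|^2 .
\end{equation}
The Schwarz inequality and $2ab\le a^2+b^2$ now yield
\begin{equation}
|v\,(\partial_3\alpha_k,\,x\cdot\nabla\beta_{k+1})|\le\frac R2
\left(\|\nabla\beta_{k+1}\|^2
+v^2\,\frac{k+2}{2k+1}\,\|\partial_3\alpha_k\|^2\right),
\end{equation}
and likewise with $\alpha$ and $\beta$ exchanged.

The factor $(k+2)/(2k+1)$ is at most one for $k\ge1$. It equals two for $k=0$,
where $\frac12\|\partial_3\alpha_0\|^2=E_q/3$. Summing over $k$, we get
\begin{equation}
|vJ_{\rm out}|\le R\,(U_{\rm out}-E_q)+Rv^2\left(\Theta+\tfrac13E_q\right).
\end{equation}
We insert $J_{\rm in}=J-J_{\rm out}$ in (\ref{master}). The unknown quantities
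$U_{\rm out}$ and $\Theta$ cancel, leaving
\begin{equation}
S\le2\pi\gamma\left[RE-vJ-RE_q\left(1-\tfrac13v^2\right)\right].
\end{equation}
For $|J|<RE$ we may choose $v=J/RE$. The result is
\begin{equation}
\label{bmnew}
S\le2\pi\sqrt{R^2E^2-J^2}-2\pi RE_q\,\frac{1-v^2/3}{\sqrt{1-v^2}},
\qquad v=\frac{J}{RE}.
\end{equation}

Since $(1-v^2/3)^2=1-v^2+v^2/3+v^4/9$, the last fraction exceeds one for every
$v\ne0$. Thus (\ref{bmnew}) implies the Bekenstein-Mayo bound (\ref{bm}), with all
electric and magnetic multipoles included, and is strictly stronger whenever
$QJ\ne0$. Kerr-Newman black holes saturate (\ref{bm}) when $R$ is taken to be the
areal radius of the horizon \cite{BM}. There is no conflict, since they are
strongly gravitating. Equation (\ref{bmnew}) shows that the weakly gravitating
charged and rotating objects considered here stay a definite distance below that
value.

\section{Conclusions}

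We have found that the energy of the mean electric field, and for scalar matter
that of the mean magnetic field, can be removed from the right side of the
Bekenstein bound. The underlying statement is (\ref{lattice}). It leads to the
optimal bound (\ref{bound}) in all dimensions $D\ge4$, which contains the bound
of Cai, Myung and Ohta, and to the improved D-bound (\ref{dS}). Applied in moving
frames, it gives the bound (\ref{rot}) for rotating charged objects in any
dimension, and the strengthening (\ref{bmnew}) of the Bekenstein-Mayo
conjecture in four dimensions.

The hypotheses are as follows. The inequality (\ref{lattice}) is a theorem about
the finite lattice systems (\ref{K}). Its extension to general matter is a path
integral derivation. The applications use the vacuum-subtracted entropy
(\ref{SW}) and identify $\sigma$ with the vacuum through (\ref{bw}), as
Ref.~\cite{Casini} does; we have not constructed a continuum limit. The bounds
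for objects also assume an electrovacuum exterior, which for stationary objects
neglects vacuum polarization. We have not proved the full magnetic subtraction in
the presence of fermions. That is the step needed to extend (\ref{rot}) and
(\ref{bmnew}) to fermionic objects with exterior magnetic fields.

\end{document}
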